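\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{point}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Cp}{Cap}

\title{A Polynomial Improvement for Vector Trifference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A code $\C\subseteq(S^2)^n$ is \emph{vector trifferent} if every three distinct codewords are mutually orthogonal in some coordinate. Bhandari and Khetan introduced these codes, proved that $|\C|\le(\sqrt2+o(1))(3/2)^n$, and asked whether a polynomial factor can be saved. Della Fiore has since lowered the constant to $1+o(1)$. We answer the question by proving
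\[
|\C|=O\bigl(n^{-1/4}(3/2)^n\bigr).
\]
The orthogonality graph of the sphere is not $3$-colorable, so a vector code cannot in general be rounded to a ternary one. We round only part of the code, using random partial colorings centered at one codeword, and we control the loss with a packing inequality. To bound the rounded code we prove a centered strengthening of the recent $O(n^{-1/2}(3/2)^n)$ bound of Bhandari and Khetan for ordinary trifferent codes.
\end{abstract}

\section{Introduction}

This paper concerns the geometric version of the trifference problem. We begin with the discrete notion.

\begin{definition}[Trifferent Codes]
A coordinate is \emph{rainbow} for three words of $\{0,1,2\}^n$ if they take three different symbols there. A set $\C\subseteq\{0,1,2\}^n$ is a \emph{trifferent code} if every three distinct words of $\C$ have a rainbow coordinate.
\end{definition}

Let $T(n)$ be the largest size of such a code. Elias~\cite{Elias} showed that $T(n)\le2(3/2)^n$, and the base $3/2$ has not been lowered. Computer searches reduced the leading constant~\cite{DGP,Kurz}. Bhandari and Khetan then saved a factor $n^{2/5}$~\cite{BK24}, and very recently a factor $n^{1/2}$~\cite{BK26}. In the other direction, the base $(9/5)^{1/4}$ of K\"orner and Marton~\cite{KM} was improved in~\cite{YZ,BK26}, and the latter paper gives $T(n)=\Omega(1.162579^n)$.

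In~\cite{BK25}, Bhandari and Khetan replaced the three symbols by the unit sphere $S^2\subset\R^3$.

\begin{definition}[Vector Trifferent Codes]
A set $\C\subseteq(S^2)^n$ is a \emph{vector trifferent code} of block length $n$ if for all distinct $x,y,z\in\C$ there is an $i\in[n]$ such that $x_i,y_i,z_i$ are mutually orthogonal.
\end{definition}

Identifying the three symbols with an orthonormal basis makes every trifferent code a vector trifferent code. The main theorem of~\cite{BK25} is the bound $|\C|\le(\sqrt2+o(1))(3/2)^n$. To our knowledge the best bound so far is Della Fiore's $|\C|\le(1+o(1))(3/2)^n$~\cite{DF}. Two obstacles keep the polynomial savings of the discrete setting from carrying over.

\begin{enumerate}
\item The orthogonality graph of $S^2$ has chromatic number four~\cite{GZ}. A proper coloring with three colors must therefore leave some vectors uncolored. Losing a constant fraction of the codewords in every coordinate would cost an exponential factor.
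\item One can align the colorings with a fixed codeword $x$, so that vectors parallel or orthogonal to $x_i$ are never lost. But the available estimates then control only the codewords at distance about $n/2$ from $x$. There may be as few as about $2^{n/2}$ of these, so a bound on $T(n)$ says nothing about them.
\end{enumerate}

We overcome both and obtain the polynomial improvement asked for in~\cite[Q1]{BK25}.

\begin{theorem}[Main Result]\label{thm:main}
There is an absolute constant $c$ such that every vector trifferent code $\C$ of block length $n\ge1$ satisfies
\[
|\C|\le c\,n^{-1/4}\left(\frac32\right)^n .
\]
\end{theorem}

The proof is in Section~\ref{sec:main}. Its geometric ingredient is Lemma~\ref{lem:color}, and its combinatorial ingredient is Theorem~\ref{thm:centered} below.

\begin{point}\textbf{Proof overview.}
Put $\delta=|\C|(2/3)^n$. For $x,y\in\C$, let $d(x,y)$ count the coordinates with $x_i\perp y_i$, and let $K(x,y)=\prod_i\frac{1+\ip{x_i}{y_i}^2}2$. There are three steps.
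\begin{enumerate}
\item \textbf{Choosing a codeword.} Positivity of the kernel $K$ gives an $x\in\C$ with $\sum_yK(x,y)\gtrsim\delta$, where the sum runs over the codewords with $d(x,y)\ge0.49n$.
\item \textbf{Rounding around it.} We apply a random partial $3$-coloring in each coordinate. The expected weight of $y$ in the resulting ternary code is at least $2^{d(x,y)}K(x,y)^2$. By Theorem~\ref{thm:centered}, the total weight is $O(n^{-1/2})$.
\item \textbf{Paying for the loss.} Della Fiore's packing inequality says that $\sum_{y\ne x}2^{-d(x,y)}\le1$. The coordinates in which rounding loses are those in which $K(x,y)$ falls below $2^{-d(x,y)}$. Cauchy--Schwarz plays the two estimates against each other and gives $\delta^2\lesssim n^{-1/2}$.
\end{enumerate}
The kernel $K$ and the packing inequality come from~\cite{DF}. The expansion over subsets with a cutoff, used in the first step, comes from~\cite{BK25}.
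\end{point}

\subsection*{A centered bound for trifferent codes}

Write $\Delta$ for Hamming distance, and define
\[
\Lambda(n)=\max_{\C,\,x}\ \sum_{\substack{y\in\C\\ \Delta(x,y)\ge0.49n}}2^{-\Delta(x,y)},
\]
where $\C$ ranges over trifferent codes of block length $n$ and $x$ over all of $\{0,1,2\}^n$. Some restriction on the distance is needed for this to tend to zero, because $y=x$ would contribute $1$.

\begin{theorem}[Centered Bound]\label{thm:centered}
$\Lambda(n)=O(n^{-1/2})$.
\end{theorem}

Averaging over $x$ recovers the upper bound of~\cite{BK26} (Section~\ref{sec:discrete}). The point of Theorem~\ref{thm:centered} is that it holds for \emph{each} $x$.

The proof, in Section~\ref{sec:centered}, builds on the idea of~\cite{BK26}. That paper compares binary boxes containing two codewords with empty ones, through a compatibility constraint on overlapping configurations of six codewords. Lemmas~\ref{lem:twins}--\ref{lem:many} are our formulation of this idea. We prove them in full but claim no novelty for them. What we add is a count under a measure concentrated at $x$. This measure does not treat the three symbols equally, and Proposition~\ref{prop:rare} compensates for the imbalance.

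\begin{point}\textbf{Discussion \& Open Questions.}
Theorem~\ref{thm:main} leaves the base $3/2$ unchanged, and its exponent is half of the best one known for discrete codes. The halving comes from the square in Lemma~\ref{lem:color}(c). With a power $\gamma>1$ in its place, H\"older's inequality would give the factor $n^{-1/(2\gamma)}$. We have not optimized $\gamma$, but $\gamma=1$ is impossible. Indeed, over an orthonormal basis the right sides of (c) would then add up to $2$. The left sides add up to $2$ only if all three vectors are colored almost surely. Every finite subset of $S^2$ would thus be $3$-colorable, contrary to~\cite{GZ}.
\begin{quote}
\emph{Q1. Does every vector trifferent code have size $O(n^{-1/2}(3/2)^n)$?}
\end{quote}
By Proposition~\ref{prop:transfer} and Corollary~\ref{cor:discrete}, the single quantity $\Lambda(n)$ controls both problems. Exponential decay of $\Lambda(n)$ would lower the base in both.
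\begin{quote}
\emph{Q2. Does $\Lambda(n)$ decay faster than every power of $n$?}
\end{quote}
\end{point}

\section{Technical Preliminaries}

\begin{point}\textbf{Notation.}
For $x,y\in(S^2)^n$, put
\[
t_i(x,y)=\ip{x_i}{y_i}^2,\qquad d(x,y)=|\{i:t_i(x,y)=0\}|,\qquad K(x,y)=\prod_{i=1}^n\frac{1+t_i(x,y)}2 .
\]
We write $r_+=\max\{r,0\}$. All implied constants are absolute. It suffices to prove Theorem~\ref{thm:main} for finite nonempty codes, so we consider only these.
\end{point}

The next two lemmas are from~\cite{DF}. We include their short proofs.

\begin{lemma}[Packing]\label{lem:packing}
If $\C$ is vector trifferent and $x\in\C$, then $\sum_{y\in\C\setminus\{x\}}2^{-d(x,y)}\le1$.
\end{lemma}
\begin{proof}
For each $i$, cut the circle $S^2\cap x_i^\perp$ into four half-open quarter arcs and color them $1,2,1,2$. Orthogonal vectors on the circle get different colors. To $y\ne x$ attach the set of strings in $\{1,2\}^n$ that equal the color of $y_i$ at every $i$ with $y_i\perp x_i$. This set has density $2^{-d(x,y)}$. The sets attached to distinct $y,z$ are disjoint, because $x_i,y_i,z_i$ are mutually orthogonal for some $i$.
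\end{proof}

\begin{lemma}[Welch Bound]\label{lem:welch}
Let $x,y$ be independent uniform elements of a finite subset of $(S^2)^n$. For every $S\subseteq[n]$ we have $\E\prod_{i\in S}t_i(x,y)\ge3^{-|S|}$.
\end{lemma}
\begin{proof}
Let $M$ be the expectation of the orthogonal projection onto the line spanned by $\bigotimes_{i\in S}x_i$. It is a symmetric operator of trace $1$ on a space of dimension $3^{|S|}$. The expectation in the statement is $\operatorname{tr}M^2\ge3^{-|S|}$.
\end{proof}

We now construct the colorings used for rounding. They are assembled from two familiar kinds of sets without orthogonal pairs: double caps~\cite{Wit} and octants~\cite{GZ}.

\begin{lemma}[Random Partial Coloring]\label{lem:color}
For every $e\in S^2$ there is a random partial map $\chi$ from $S^2$ to $\{0,1,2\}$ with the following properties.
\begin{enumerate}
\item[(a)] Two orthogonal vectors never receive the same color.
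\item[(b)] Every $u\perp e$ receives color $1$ or $2$.
\item[(c)] Every $u\not\perp e$ satisfies
\[
\Pr[\chi(u)=0]+\frac12\Pr[\chi(u)\in\{1,2\}]\ \ge\ \left(\frac{1+\ip ue^2}2\right)^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Take $e=e_3$. We color lines, so that $\chi(-u)=\chi(u)$. Represent each line by
\[
u=(\sin\varphi\cos\psi,\ \sin\varphi\sin\psi,\ \cos\varphi),\qquad 0\le\varphi\le90^\circ,
\]
with $0\le\psi<360^\circ$ in general and $0\le\psi<180^\circ$ on the equator $\varphi=90^\circ$.

For $v\in S^2$, let $\Cp(v)=\{u:\ip uv^2>1/2\}$. By Bessel's inequality, no vector of $\Cp(v)$ is orthogonal to a unit vector $u'$ with $\ip{u'}v^2\ge1/2$. Let $O_1$ and $O_2$ consist of the lines with $\varphi>0$ and with $\psi$ in $[0,90^\circ)$ and $[90^\circ,180^\circ)$, respectively. Representatives of two lines in the same $O_j$ have positive inner product. Hence the following rules satisfy (a) and (b).
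\begin{itemize}
\item \emph{Rule $A$.} Give colors $0,1,2$ to $\Cp(e_3),\Cp(e_1),\Cp(e_2)$. Give color $1$ to the line through $e_1+e_2$ and color $2$ to the line through $e_1-e_2$.
\item \emph{Rule $B_\beta$}, for $0<\beta<45^\circ$. Give color $0$ to $\Cp((0,-\sin\beta,\cos\beta))$, which contains $e$ and misses the equator. Give colors $1$ and $2$ to what remains of $O_1$ and $O_2$.
\end{itemize}
Choose rule $A$, $B_{15^\circ}$ or $B_{30^\circ}$ with probabilities $\frac16,\frac13,\frac12$. Then rotate the coloring about $e$ by a uniform angle. This defines $\chi$.

Property (c) is clear at $\varphi=0$, so let $0<\varphi<90^\circ$. Values of $\arccos$ are in radians. Under rule $A$, the left side of (c) is
\[
q_A(\varphi)=\begin{cases}1,&\varphi<45^\circ,\\ \frac1\pi\arccos(\cot^2\varphi),&\varphi\ge45^\circ,\end{cases}
\]
since $u\in\Cp(e_1)$ means $\cos2\psi>\cot^2\varphi$. For rule $B_\beta$, put
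\[
c_\beta(\varphi)=\frac{2^{-1/2}-\cos\varphi\cos\beta}{\sin\varphi\sin\beta}.
\]
This function is increasing. It equals $-1$ at $45^\circ-\beta$ and $1$ at $45^\circ+\beta$. On the circle of polar angle $\varphi$, color $0$ occupies an arc centered at $\psi=270^\circ$. Its relative length is $F_\beta=\frac1\pi\arccos c_\beta$, read as $1$ if $c_\beta<-1$ and as $0$ if $c_\beta>1$. Colors $1$ and $2$ together occupy a fraction $\min\{\frac12,1-F_\beta\}$ of the circle. So the left side of (c) under this rule is
\[
q_\beta=\min\left\{F_\beta+\tfrac14,\ \tfrac12(1+F_\beta)\right\}.
\]
We must show that
\[
p:=\tfrac16q_A+\tfrac13q_{15^\circ}+\tfrac12q_{30^\circ}\ \ge\ H:=\left(\frac{1+\cos^2\varphi}2\right)^2 .
\]

\emph{Case 1: $\varphi<45^\circ$.} Here $p$ and $H$ are both non-increasing, and $p=1$ for $\varphi\le15^\circ$. On each interval below, it suffices to compare $p$ at the right end (its left limit in the last row) with $H$ at the left end. The columns for $F_\beta$ and $p$ are rounded down, and the column for $H$ is rounded up.
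\[
\begin{array}{c|ccc|c}
&\multicolumn{3}{c|}{\text{right end}}&\text{left end}\\
\text{interval}&F_{15^\circ}&F_{30^\circ}&p&H\\ \hline
{[15^\circ,18^\circ]}&1&0.7719&0.942&0.935\\
{[18^\circ,24^\circ]}&1&0.6356&0.908&0.907\\
{[24^\circ,30^\circ]}&1&0.5548&0.888&0.842\\
{[30^\circ,36^\circ]}&0.6625&0.4929&0.815&0.766\\
{[36^\circ,45^\circ)}&0.4579&0.4136&0.734&0.685
\end{array}
\]

\emph{Case 2: $\varphi\ge45^\circ$.} Use the variable $s=\cot\varphi$, and extend $p$ continuously to $s\in[0,1]$. Then
\[
q_A=\frac{\arccos(s^2)}\pi,\qquad c_\beta=\frac{\sqrt{(1+s^2)/2}-s\cos\beta}{\sin\beta},\qquad H=\left(1-\frac1{2(1+s^2)}\right)^2 .
\]
The function $c_\beta$ is nonnegative and convex in $s$, and $\arccos$ is concave and decreasing on $[0,1]$. Thus $q_A$ is concave. Also $q_\beta=F_\beta+\frac14$ is constant for $s\le\cot(45^\circ+\beta)$ and concave for larger $s$. Hence $p$ is concave between consecutive nodes of the following table, which is rounded as before.
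\[
\begin{array}{c|cccc}
s&0&2-\sqrt3&1/\sqrt3&1\\ \hline
q_A&0.5&0.4771&0.3918&0\\
F_{15^\circ}&0&0&0&0.4579\\
F_{30^\circ}&0&0&0.2818&0.4136\\ \hline
p&0.291&0.287&0.414&0.567\\
H&0.250&0.285&0.391&0.563
\end{array}
\]
On $[0,1/\sqrt3]$ the function $H$ is convex, being the square of a positive convex function. So the table gives $p\ge H$ there. On $[1/\sqrt3,1]$ we have
\[
\frac{3+6s}{16}-H=\frac{(1-s)^2(6s^3-s^2+4s-1)}{16(1+s^2)^2}\ge0 .
\]
The linear function $(3+6s)/16$ is below $0.405$ and $0.563$ at the two ends of this interval. By concavity it lies below $p$ throughout, which finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $\C$ be a vector trifferent code of block length $n$. Put $\delta=|\C|(2/3)^n$ and $\eta=e^{-n/80000}$. For $x\in\C$, let
\[
\F(x)=\{y\in\C:d(x,y)\ge0.49n\}.
\]
We first find a codeword for which $\F(x)$ carries enough of the kernel.

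\begin{proposition}\label{prop:anchor}
Some $x\in\C$ satisfies $\sum_{y\in\F(x)}K(x,y)\ge(1-\eta)\delta-2\eta$.
\end{proposition}
\begin{proof}
Expanding the product gives $K(x,y)=2^{-n}\sum_{S\subseteq[n]}\prod_{i\in S}t_i(x,y)$. Let $K_0\le K$ be the part of this sum with $|S|\le\alpha n$, where $\alpha=\frac14+\frac1{400}$. For independent uniform $x,y\in\C$, Lemma~\ref{lem:welch} and Hoeffding's inequality give
\[
\E K_0(x,y)\ge2^{-n}\sum_{j\le\alpha n}\binom nj3^{-j}
=\left(\frac23\right)^n\Pr[\Bin(n,\tfrac14)\le\alpha n]\ge\left(\frac23\right)^n(1-\eta).
\]
So we may fix $x$ with $\sum_{y\in\C}K_0(x,y)\ge(1-\eta)\delta$.

Let $y\in\C\setminus\F(x)$ and put $A=n-d(x,y)$. Then $A/2-\alpha n>n/400$. Only subsets of the $A$ non-orthogonal coordinates contribute to $K_0(x,y)$. By Hoeffding's inequality again,
\[
K_0(x,y)\le2^{-n}\sum_{j\le\alpha n}\binom Aj=2^{-d(x,y)}\Pr[\Bin(A,\tfrac12)\le\alpha n]\le\eta\,2^{-d(x,y)} .
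\]
By Lemma~\ref{lem:packing}, these words, including $y=x$, contribute at most $2\eta$ in total.
\end{proof}

Next we bound the same sum from above in terms of the discrete problem.

\begin{proposition}\label{prop:transfer}
Every $x\in\C$ satisfies $\sum_{y\in\F(x)}K(x,y)\le\sqrt{\Lambda(n)}$. Consequently,
\[
|\C|\le\frac{\sqrt{\Lambda(n)}+2\eta}{1-\eta}\left(\frac32\right)^n .
\]
\end{proposition}
\begin{proof}
Choose $\chi_1,\dots,\chi_n$ independently, where $\chi_i$ is given by Lemma~\ref{lem:color} with $e=x_i$. Say that $y\in\F(x)$ \emph{survives} if every $\chi_i(y_i)$ is defined, and in that case let $\hat y=(\chi_1(y_1),\dots,\chi_n(y_n))$. By property (b), $\Delta(0^n,\hat y)\ge d(x,y)\ge0.49n$.

By property (a), the images of any three distinct survivors have a rainbow coordinate. So if at least three words survive, their images are distinct and form a trifferent code. Hence
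\begin{equation}\label{eq:survive}
\sum_{y\text{ survives}}2^{-\Delta(0^n,\hat y)}\le\Lambda(n).
\end{equation}
This also holds when at most two words survive. If their images coincide, we exchange $1$ and $2$ in one of the images, which leaves the sum unchanged.

By independence and properties (b) and (c), the expected contribution of $y\in\F(x)$ to the left side of~\eqref{eq:survive} is at least
\[
2^{-d(x,y)}\prod_{i:\,t_i(x,y)>0}\left(\frac{1+t_i(x,y)}2\right)^2=2^{d(x,y)}K(x,y)^2 .
\]
Since $x\notin\F(x)$, Cauchy--Schwarz and Lemma~\ref{lem:packing} now give
\[
\Bigl(\sum_{y\in\F(x)}K(x,y)\Bigr)^2\le\Bigl(\sum_{y\in\F(x)}2^{-d(x,y)}\Bigr)\Bigl(\sum_{y\in\F(x)}2^{d(x,y)}K(x,y)^2\Bigr)\le\Lambda(n).
\]
The second assertion follows from Proposition~\ref{prop:anchor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:centered}, $\sqrt{\Lambda(n)}=O(n^{-1/4})$. Also $\eta=O(n^{-1/4})$, and $1-\eta$ is bounded away from zero for $n\ge1$. Now apply Proposition~\ref{prop:transfer}.
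\end{proof}

\section{Proof of Theorem~\ref{thm:centered}}\label{sec:centered}

In this section $\C\subseteq\{0,1,2\}^n$ is a trifferent code. A \emph{center} is any word $a\in\{0,1,2\}^n$. The \emph{support} of $y$ at $a$ is $\supp_a(y)=\{i:y_i=a_i\}$. Let $\rho(y,z,w)$ be the number of rainbow coordinates of $y,z,w$. We use two elementary facts.
\begin{itemize}
\item[(F1)] A rainbow coordinate of three words lies in exactly one of their three supports at $a$. So at most two codewords have any given support at $a$. Applying this to the empty support and averaging over $a$ gives $|\C|\le2(3/2)^n$.
\item[(F2)] We have $\rho(y,z,w)\equiv\Delta(y,z)+\Delta(z,w)+\Delta(y,w)\pmod2$, as one checks in each coordinate. So for any four words, the sum of $\rho$ over their four triples is even.
\end{itemize}

\begin{definition}[Twins]
A \emph{twin} at $a$ with \emph{location} $i$ is a pair of distinct codewords that both have support $\{i\}$ at $a$. Let $I(a)$ be the set of locations of twins at $a$. By (F1), a location determines its twin.
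\end{definition}

\subsection*{Configurations of twins}

\begin{lemma}\label{lem:twins}
Let $a$ be a center.
\begin{enumerate}
\item[(a)] The two words of a twin at $a$ differ at every other location in $I(a)$.
\item[(b)] If three distinct words belong to twins at $a$, then their value of $\rho$ is odd.
\item[(c)] Let $\tau\subseteq I(a)$ have size three. The symbols in each coordinate of $\tau$ can be renamed so that, on $\tau$, the center reads $222$ and the six words of the three twins read the six permutations of $012$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\{y,y^*\}$ be a twin, and let $z$ belong to a twin with another location $j$. By (F1), $j$ is the only possible rainbow coordinate of $y,y^*,z$. This proves (a), and it proves (b) when two of the three words form a twin.

Now let $y,z,w$ come from twins with distinct locations $i,j,k$. No other coordinate can be rainbow. By (a), replacing $y$ by $y^*$ switches whether $j$ is rainbow and whether $k$ is rainbow, and it has no effect on $i$. If exactly two coordinates were rainbow, say $j$ and $k$, then $y^*,z,w$ would have none. This proves (b).

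For (c), rename so that $a$ reads $222$. By (a), we can name the other symbols of the last two coordinates so that the first twin reads $\{201,210\}$. We can then name those of the first coordinate so that the second twin reads $\{021,120\}$. The third twin reads $\{012,102\}$ or $\{002,112\}$. The latter is impossible, since words reading $201,021,002$ would have no rainbow coordinate.
\end{proof}

Fix such a renaming for each pair $(a,\tau)$. The two centers obtained from $a$ by replacing $222$ on $\tau$ with $000$ or $111$ are the \emph{companions} of $(a,\tau)$. At a companion $b$, the same six words again form three twins, so $\tau\subseteq I(b)$.

A twin at $a$ with location outside $\tau$ reads two complementary strings of $\{0,1\}^3$ on $\tau$. Call $\tau$ \emph{blocked} at $a$ if, for some such twin, these strings are not $000$ and $111$.

\begin{lemma}\label{lem:blocked}
If $\tau$ is blocked at $a$, then each companion $b$ of $(a,\tau)$ has $|I(b)|\le4$.
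\end{lemma}
\begin{proof}
Let $\{X,Y\}$ be a twin at $a$ that blocks $\tau$, and let $l$ be its location. Let $W$ be the set of six words of the twins with locations in $\tau$. By the symmetry between $0$ and $1$, we may assume that $b$ reads $000$ on $\tau$.

Suppose that $\{P,Q\}$ is a twin at $b$ with location $l'\notin\tau\cup\{l\}$. By Lemma~\ref{lem:twins}(a), $P$ and $Q$ read complementary strings of $\{1,2\}^3$ on $\tau$. The centers $a$ and $b$ agree outside $\tau$. There the supports of $X,Y$ are $\{l\}$, those of $P,Q$ are $\{l'\}$, and those of the words in $W$ are empty. So the ten words are distinct, and any rainbow coordinate of three of them lies in $\tau\cup\{l,l'\}$.

Fix $w_0\in W$. Applying (F2) to $X,Y,P,w_0$ and to $X,Y,Q,w_0$ gives
\[
\sum_{U\in\{X,Y\}}\ \sum_{V\in\{P,Q\}}\rho(U,V,w_0)\equiv\rho(X,Y,P)+\rho(X,Y,Q)\pmod2 .
\]
Each of the three coordinates of $\tau$ is rainbow for exactly one of the two triples on the right. The coordinate $l$ is rainbow for neither, and $l'$ for both or neither. So the right side is odd, and one of the four terms on the left is even. Fix $U,V$ giving such a term.

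For $w\in W\setminus\{w_0\}$, both $\rho(U,w_0,w)$ and $\rho(V,w_0,w)$ are odd, by Lemma~\ref{lem:twins}(b) at $a$ and at $b$. By (F2),
\begin{equation}\label{eq:even}
\rho(U,V,w)\text{ is even for every }w\in W.
\end{equation}

On $\tau$, the word $U$ is not constant. After permuting the coordinates of $\tau$, the pair $(U,V)$ is therefore as in one row of the following table, where $*$ stands for either $1$ or $2$.
\[
\begin{array}{cc|cc}
U&V&w&w'\\ \hline
110&{*}{*}{*}&120&210\\
001&11{*}&012&102\\
001&22{*}&021&201\\
001&12{*}&021&102
\end{array}
\]
Take $w,w'\in W$ from that row. None of the triples $(U,V,w)$, $(U,V,w')$, $(U,w,w')$ has a rainbow coordinate in $\tau$. The last triple must then be rainbow at $l$, so $w_l\ne w'_l$. The symbols $w_l,w'_l,V_l$ all differ from $a_l$, so one of $w,w'$ agrees with $V$ at $l$. Say it is $w$. The only possible rainbow coordinate of $U,V,w$ is now $l'$. By~\eqref{eq:even} there is none, a contradiction. Hence $I(b)\subseteq\tau\cup\{l\}$.
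\end{proof}

\begin{lemma}\label{lem:many}
Any set of $m$ locations in $I(a)$ contains at least $(m-4)_+^3/6$ triples that are blocked at $a$.
\end{lemma}
\begin{proof}
Assume $m\ge5$, and fix two locations $i,j$ in the set. On the coordinates $i,j$, each of the other $m-2$ twins reads one of two possible pairs of complementary strings. Suppose that the twins with locations $k\ne l$ read the same pair. In the renaming for $\{i,j,k\}$ this pair is $\{01,10\}$, so the twin with location $l$ blocks $\{i,j,k\}$. All but at most two values of $k$ have such an $l$. Each triple is counted at most three times, so there are at least $\binom m2(m-4)/3$ blocked triples.
\end{proof}

\subsection*{The weighted count}

We may take $x=0^n$ in the definition of $\Lambda(n)$, and we may assume $n\ge13$. Discard the codewords with fewer than $0.49n$ nonzero coordinates. Our task is to bound
\[
\sigma=\sum_{y\in\C}2^{-\Delta(0^n,y)} .
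\]
From now on, symbols have their original names. Let $\zeta(a)$ be the number of zeros of the center $a$, and give $a$ the weight
\[
\omega(a)=2^{-n}n^{-\zeta(a)} .
\]
The total weight is $\Omega=(1+\frac1{2n})^n\in[1,2]$, and $\sum_a\omega(a)\zeta(a)=\frac12(1+\frac1{2n})^{n-1}\le1$. We count twins separately according to the symbol at their location:
\begin{align*}
m(a)&=|\{i\in I(a):a_i\ne0\}|,&\mu&=\sum_a\omega(a)m(a),\\
m_0(a)&=|\{i\in I(a):a_i=0\}|,&\mu_0&=\sum_a\omega(a)m_0(a).
\end{align*}
Passing to a companion can create a zero, which costs a factor $n$ in weight. The next proposition shows that twins located at a zero are rare enough to make up for this.

\begin{proposition}\label{prop:rare}
$n\mu_0\le3\mu+O(1)$.
\end{proposition}
\begin{proof}
For an unordered pair $\{y,z\}$ of distinct codewords, let $f$, $g$ and $r$ count the coordinates with
\[
y_i=z_i=0,\qquad y_i=z_i\ne0,\qquad\{y_i,z_i\}=\{1,2\},
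\]
respectively. Let $B$ be the set of centers at which both words have empty support. Multiplying over coordinates,
\[
\omega(B)=2^{-n}\,2^f\left(1+\tfrac1n\right)^gn^{-r}.
\]
The pair is a twin at $a$ with location $i$ exactly when $a_i=y_i=z_i$ and $a$ differs from both words everywhere else. Summing over all pairs therefore gives
\begin{equation}\label{eq:mu}
\sum g\,\omega(B)=\left(1+\tfrac1n\right)\mu\le2\mu,\qquad\sum f\,\omega(B)=2n\mu_0 .
\end{equation}
By (F1), the sets $B$ of different pairs are disjoint. Each $a\in B$ has at least $r$ zeros. Hence
\begin{equation}\label{eq:r}
\sum r\,\omega(B)\le\sum_a\omega(a)\zeta(a)\le1 .
\end{equation}

Both words have at least $0.49n$ nonzero coordinates, and $g+r$ of these are common. So $n-f\ge0.98n-g-r$, that is, $f\le g+r+n/50$. If $f+g\ge n/25$, it follows that $f\le3g+2r$. By~\eqref{eq:mu} and~\eqref{eq:r}, such pairs contribute at most $6\mu+2$ to $\sum f\,\omega(B)$.

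It remains to treat the pairs with $f+g<n/25$. Fix $y$, the set $E$ of coordinates where $z$ agrees with $y$, and the set $R$ of coordinates where $\{y_i,z_i\}=\{1,2\}$. These data determine $z_i$ if $y_i\ne0$ or $i\in E$, and they force $z_i\ne0$ otherwise. No three words $z$ consistent with the data have a rainbow coordinate, so there are at most two. For each of them, $\omega(B)\le2^{|E|-n}n^{-|R|}$. Now
\[
\sum_Rn^{-|R|}\le3,\qquad\sum_{|E|<n/25}2^{|E|}\le32^{n/25}\sum_{E\subseteq[n]}16^{-|E|}=\left(2^{1/5}\cdot\frac{17}{16}\right)^n\le\left(\frac54\right)^n .
\]
There are at most $2(3/2)^n$ choices of $y$, and $f\le n$. So these pairs contribute at most $12n(15/16)^n=O(1)$. Altogether $2n\mu_0\le6\mu+O(1)$.
\end{proof}

\begin{proposition}\label{prop:upper}
$\mu=O(1)$.
\end{proposition}
\begin{proof}
Consider the pairs $(a,\tau)$ such that $\tau$ is blocked at $a$ and $a$ has no zero on $\tau$. By Lemma~\ref{lem:many}, each center $a$ occurs in at least $(m(a)-4)_+^3/6$ of them.

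In each coordinate of $\tau$, the center $a$ and the two companions take three different symbols. So the companions have three zeros on $\tau$ between them. Assign to $(a,\tau)$ the companion $b$ with at most one zero on $\tau$. If it has none, then $\omega(a)=\omega(b)$. If it has one, then $\omega(a)=n\,\omega(b)$, and $m_0(b)\ge1$ because $\tau\subseteq I(b)$. In both cases,
\[
\omega(a)\le\omega(b)\bigl(1+n\,m_0(b)\bigr).
\]
By Lemma~\ref{lem:blocked}, $|I(b)|\le4$. Given $b$, there are thus at most four choices of $\tau$, and then at most eight choices of $a$. Jensen's inequality and Proposition~\ref{prop:rare} give
\[
\frac{(\mu-4\Omega)_+^3}{\Omega^2}\le\sum_a\omega(a)\,(m(a)-4)_+^3\le192\,(\Omega+n\mu_0)\le576\mu+O(1).
\]
Since $\Omega\le2$, this bounds $\mu$ by an absolute constant.
\end{proof}

Finally, we show that a large value of $\sigma$ forces many twins.

\begin{proposition}\label{prop:lower}
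$\sigma\le10\,(1+\sqrt{n\mu})/n$.
\end{proposition}
\begin{proof}
For $a\in\{1,2\}^n$ and $i\in[n]$, let $N(a,i)$ count the codewords whose support at $a$ has size two and contains $i$. Let $\nu$ be the average of $N(a,i)$ over all such $a$ and $i$. A word with $d$ nonzero coordinates has a support of size two for a fraction $\binom d2 2^{-d}$ of these centers. For $d\ge0.49n$ and $n\ge13$ we have $d(d-1)\ge n^2/5$. Hence $\nu\ge n\sigma/5$.

Consider the quadruples $(a,i,y,z)$ with $a\in\{1,2\}^n$ in which the codewords $y,z$ have supports $\{i,j\}$ and $\{i,j'\}$ at $a$, where $i,j,j'$ are distinct. By (F1), each pair $(a,i)$ occurs in at least $N(a,i)(N(a,i)-2)$ quadruples. By convexity, there are at least $n2^n\nu(\nu-2)$ quadruples.

In such a quadruple, $y$ and $z$ differ at both $j$ and $j'$. Obtain $a'$ from $a$ by putting, in each of these two coordinates, the symbol used by neither word. Then $\{y,z\}$ is a twin at $a'$ with location $i$, and $a'_i\ne0$.

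Conversely, the pair $(a',i)$ determines $(y,z)$ up to order. The set $\{j,j'\}$ contains every zero of $a'$, so there are at most $2n^{2-\zeta(a')}$ choices of $(j,j')$. These data determine $a$, since $a_j=y_j$ and $a_{j'}=z_{j'}$. Therefore
\[
n2^n\nu(\nu-2)\le\sum_{a'}4n^{2-\zeta(a')}m(a')=4n^22^n\mu .
\]
Thus $\nu\le2+2\sqrt{n\mu}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:centered}]
Propositions~\ref{prop:upper} and~\ref{prop:lower} give $\sigma=O(n^{-1/2})$.
\end{proof}

\section{Recovering the Discrete Bound from Theorem~\ref{thm:centered}}\label{sec:discrete}

We close by checking that the centered bound contains the best known bound for ordinary trifferent codes, which is due to Bhandari and Khetan~\cite{BK26}.

\begin{corollary}\label{cor:discrete}
$T(n)\le2\Lambda(n)(3/2)^n=O\bigl(n^{-1/2}(3/2)^n\bigr)$.
\end{corollary}
\begin{proof}
Let $\C$ be a trifferent code, and choose $x\in\{0,1,2\}^n$ uniformly. The expected contribution of each $y\in\C$ to the sum defining $\Lambda(n)$ is
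\[
\sum_{d\ge0.49n}\binom nd\frac{2^d}{3^n}\,2^{-d}\ \ge\ \frac12\left(\frac23\right)^n .
\]
Hence $\frac12|\C|(2/3)^n\le\Lambda(n)$.
\end{proof}

\end{document}
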